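# Dynamical Casimir effect under gravitational waves of arbitrary wavelength, direction and polarisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gravitational wave adds sidebands to the resonances of a vibrating cavity. Their growth rates have been computed for a long wave travelling along the cavity axis, within a two-mode rotating-wave approximation. We remove these restrictions for a scalar field in a generic ideal cuboid. We prove that the Bogoliubov coefficients of the complete field are those of a finite resonant system, with an error that stays small over many e-folds of growth. We then obtain the rates and positions of the resonances $\omega_{\mathbf k}+\omega_{\mathbf j}=n\Omega_c\pm\Omega_g$, in closed form for $|n|\le1$. The results correct the known rates and show that cross polarisation also creates particles. They also show that the mirror generally displaces each sideband by far more than its width.

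## I. Introduction

The vacuum of a quantum field responds to its surroundings. Static boundaries feel Casimir forces, while an expanding universe, a collapsing star or a moving mirror creates particles. The last case is the dynamical Casimir effect (DCE) [1]. It has been observed in superconducting circuits [2] and is reviewed in Ref. [3].

In a vibrating cavity the effect is resonant. The usual treatment expands the field in instantaneous modes [4] and keeps the resonant terms, which gives exponential growth in three dimensions [5,6]. Error bounds for such rotating-wave approximations exist for coupled oscillators and spin–boson models [7], and classical energy growth in an oscillating interval has been proved [8]. We know of no error bound for the particle numbers of a three-dimensional cavity on the time scale of resonant growth.

A plane gravitational wave creates no particles in free space [9], but it can do so in a confined field [10]. Barbado, Báez-Camargo and Fuentes developed a general first-order method for perturbed metrics and boundaries [11]. Shojaei Arani, Lamine and Soda recently studied photon pairs created in a static cuboid by a wave of arbitrary direction, using overlap integrals and a few-mode Hamiltonian [12].

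The closest work is that of de Oliveira, Moreira and Céleri [13]. They combined a mirror of frequency $\Omega_c$ and relative amplitude $\epsilon$ with a wave of frequency $\Omega_g$ and strain $h$. They found $N_{\mathbf k}=\sinh^2(\chi T)$ at $\Omega_g$ and at the first sidebands, where $\chi\propto\epsilon h$. Their calculation treats the wave as axial and uniform across the cavity, keeps at most two modes, and drops terms of order $\epsilon^2$.

These steps need justification. The discarded couplings are of order $\epsilon$, so an elementary estimate allows them to grow like $e^{C\epsilon T}$, whereas the sidebands need $T\sim1/\epsilon h$. Moreover, a moving wall couples high modes with unbounded strength, and their frequency differences come arbitrarily close to the driving frequencies. Here we control all these couplings and compute the resonances without any of the above approximations.

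Section II defines the model and Sec. III reduces it to finitely many modes. Section IV gives the particle numbers, and Sec. V concludes. The proofs are in the appendices.

## II. Scalar field in a plane gravitational wave

We set $\hbar=c=1$ and prescribe a transverse-traceless wave of any direction $\hat{\mathbf n}$ and complex polarisation $e_{il}$,

$$h_{il}=h\,\mathrm{Re}\big[e_{il}\,e^{i(\Omega_g\hat{\mathbf n}\cdot\mathbf x-\theta_g)}\big],\qquad\theta_g=\Omega_gt.\tag{1}$$

We call the wave *axial* if $\hat{\mathbf n}=\hat{\mathbf z}$. Plus polarisation then means $e_{xx}=-e_{yy}=1$, and cross polarisation means $e_{xy}=e_{yx}=1$.

As in Ref. [13], a real massless field obeys the linearised equation

$$\partial_t^2\Phi=(\delta_{il}-h_{il})\,\partial_i\partial_l\Phi\tag{2}$$

and vanishes on the walls of $\Sigma(t)=[0,L_x]\times[0,L_y]\times[0,L_z(t)]$. The mirror moves according to

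$$L_z(t)=L\,\ell,\qquad\ell=1+\epsilon\cos\theta_c,\qquad\theta_c=\Omega_ct-\pi/2.\tag{3}$$

The cavity at rest has volume $V$, modes $u_{\mathbf k}=\sqrt{8/V}\sin k_xx\,\sin k_yy\,\sin k_zz$ and frequencies $\omega_{\mathbf k}=|\mathbf k|$. Modes with equal $(k_x,k_y)$ form a *sector*. We write

$$m_{\mathbf k}^2=k_x^2+k_y^2,\qquad p_{\mathbf k}=\cos k_zL=\pm1,\qquad\lambda=\epsilon+h,\qquad\boldsymbol\Omega=(\Omega_c,\Omega_g).$$

In error estimates the unit of length is $L$.

## III. Reduction of the dynamical Casimir problem

Rescale the field by $\Phi=\ell^{-1/2}\varphi(x,y,z/\ell)$, and likewise its momentum. On the fixed domain the Hamiltonian is

$$H=\frac12\int\Big[\pi^2+(\delta_{il}-h_{il})\nabla_i\varphi\nabla_l\varphi\Big]+\frac{\dot\ell}{\ell}\int\pi\Big(z\partial_z+\frac12\Big)\varphi,\tag{4}$$

where $\nabla=(\partial_x,\partial_y,\ell^{-1}\partial_z)$ and $h_{il}$ is evaluated at $(x,y,\ell z)$.

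Expand $\varphi$ and $\pi$ in the $u_{\mathbf k}$, and put $a_{\mathbf k}=(\omega_{\mathbf k}\varphi_{\mathbf k}+i\pi_{\mathbf k})/\sqrt{2\omega_{\mathbf k}}$. The vector $w=(a,a^*)$ has components labelled by $\alpha=(\mathbf k,\pm)$, with signed frequencies $E_\alpha=\pm\omega_{\mathbf k}$. With $J=\mathrm{diag}(1,-1)$ and $\omega=\mathrm{diag}\,|E_\alpha|$,

$$i\dot w=Aw,\qquad A=J\mathbb H,\qquad\mathbb H=\omega^{1/2}(1+B)\,\omega^{1/2}.\tag{5}$$

The perturbation in Eq. (4) is at most $C\lambda(\|\pi\|^2+\|\nabla\varphi\|^2)$. Hence $B$ is a bounded operator with $\|B\|\le C\lambda$. It is analytic in $\boldsymbol\Omega$ and in the four variables $\xi=(\epsilon e^{\pm i\theta_c},he^{\pm i\theta_g})$.

The field starts in the vacuum and is driven for $0\le t\le T$. Then

$$\hat a_{\mathbf k}(T)=\sum_{\mathbf j}\big(\alpha_{\mathbf{kj}}\hat a_{\mathbf j}+\beta_{\mathbf{kj}}\hat a_{\mathbf j}^\dagger\big),\qquad N_{\mathbf k}=\sum_{\mathbf j}|\beta_{\mathbf{kj}}|^2.\tag{6}$$

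Stopping the mirror away from its rest position adds a Bogoliubov transformation of size $O(\epsilon)$, which lies within all the errors below.

Fix integers $M\ge M'\ge0$. We *retain* the monomials in $\xi$ of order $\epsilon^p$ with $p\le M$, and those of order $h\epsilon^p$ with $p\le M'$. The others are of size

$$\rho=\epsilon^{M+1}+h\epsilon^{M'+1}+h^2.\tag{7}$$

Each monomial has a time dependence $e^{-i(r_c\theta_c+r_g\theta_g)}$, and we call $\mathbf r=(r_c,r_g)$ its harmonic.

A harmonic with $r_g=0$ *links* only modes of one sector. A harmonic with $r_g=\pm1$ links all modes, unless the wave is axial. In that case it links modes of one sector, and modes whose two transverse mode numbers both differ in parity.

Fix reference frequencies $\boldsymbol\Omega^0$. An entry $(\alpha,\alpha')$ between linked modes, with a retained harmonic $\mathbf r$, is *resonant* if $E_\alpha-E_{\alpha'}=\mathbf r\cdot\boldsymbol\Omega^0$. A finite set $\mathcal R$ of modes is *isolated* if its frequencies are nondegenerate and, for linked modes and retained harmonics,

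$$\begin{aligned}\omega_{\mathbf a}+\omega_{\mathbf b}=\mathbf r\cdot\boldsymbol\Omega^0&\ \Longrightarrow\ \mathbf a,\mathbf b\in\mathcal R,\\ \omega_{\mathbf a}-\omega_{\mathbf b}=\mathbf r\cdot\boldsymbol\Omega^0\ \text{ and }\ \mathbf a\in\mathcal R&\ \Longrightarrow\ \mathbf b\in\mathcal R.\end{aligned}\tag{8}$$

These are finitely many conditions. Nothing is assumed about frequency differences outside $\mathcal R$. For an axial plus wave the sectors evolve separately, so only one sector needs to be checked.

**Theorem 1.** *Let $\mathcal R$ be isolated, and let $\lambda$ and $|\boldsymbol\Omega-\boldsymbol\Omega^0|$ be small. There is a finite matrix $\mathcal G_{\mathcal R}(t)$, acting on the amplitudes of $\mathcal R$ and containing only resonant terms, with the following property.*

*Let $\mathcal V$ be the propagator of $i\dot w=\mathcal G_{\mathcal R}w$, or of a generator within $O(\rho)$ of $\mathcal G_{\mathcal R}$. Let $\beta_{\mathcal R}$ be its pair-creation block, extended by zero. Suppose that $\rho T\le K$ and $\|\mathcal V(t,t')\|\le Ke^{\gamma(t-t')}$ for $0\le t'\le t\le T$, with $\gamma\ge0$. Then, in operator norm,*

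$$\|\beta(T)-\beta_{\mathcal R}(T)\|\le C(\lambda+\rho T)\,e^{\gamma T}.\tag{9}$$

Here and below $K\ge1$ is any fixed number. Constants depend on the cavity, $\boldsymbol\Omega^0$, $e_{il}$, $M$ and $K$, but not on $\epsilon$, $h$ or $T$. Since $\sqrt{N_{\mathbf k}}$ is the norm of a row of $\beta$, Eq. (9) controls the occupation of every mode.

The proof is in Appendix B. It removes nonresonant pair creation and the coupling to $\mathcal R$. The other modes may still mix strongly, but that mixing conserves particle number and never has to be solved.

## IV. Number of created particles

### A. The resonances

Without the wave, the vibrating cavity has Floquet solutions $e^{-i\tilde\omega_{\mathbf k}t}\phi_{\mathbf k}$, where

$$\phi_{\mathbf k}=\frac{2\sin k_xx\,\sin k_yy}{\sqrt{L_xL_y}}\,\psi_{\mathbf k},\qquad\psi_{\mathbf k}=\frac1{\sqrt{\omega_{\mathbf k}L}}\Big[\sin\kappa_0z+\sum_{r\ne0}c_re^{-ir\theta_c}\frac{\sin\kappa_rz}{\sin\kappa_rL}\Big]\tag{10}$$

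and $\kappa_r^2=(\tilde\omega_{\mathbf k}+r\Omega_c)^2-m_{\mathbf k}^2$. Imaginary $\kappa_r$ are allowed. The boundary condition fixes $c_r=O(\epsilon^{|r|})$ and $\tilde\omega_{\mathbf k}$ recursively to order $\epsilon^M$ (Appendix A). In particular,

$$\tilde\omega_{\mathbf k}=\omega_{\mathbf k}+\frac{\epsilon^2k_z^2L}{4\omega_{\mathbf k}}\big(\kappa_1\cot\kappa_1L+\kappa_{-1}\cot\kappa_{-1}L\big)+O(\epsilon^4).\tag{11}$$

Now take positive reference frequencies with

$$\omega_{\mathbf k}+\omega_{\mathbf j}=n\Omega_c^0+s\Omega_g^0,\qquad n\in\mathbb Z,\quad s=\pm1,\tag{12}$$

and set $M'=|n|$. We call this resonance *simple* if $\{\mathbf k,\mathbf j\}$ is isolated and its only resonant terms are the constant diagonal ones and the pair term (12).

Appendix D shows that simplicity holds for almost all side lengths and $\Omega_c^0$ in two cases:

- $\mathbf k$ and $\mathbf j$ are not parallel, and the wave is arbitrary;
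- $\mathbf k=\mathbf j$, and the wave is axial with any polarisation.

These cases include all the gravitational resonances of Ref. [13]. Define the rate and the detuning by

$$\chi=\Big|\Big\langle e^{-i(n\theta_c+s\theta_g)}\int_{\Sigma(t)}h_{il}\,\partial_i\phi_{\mathbf k}\,\partial_l\phi_{\mathbf j}\,d^3x\Big\rangle\Big|,\qquad2\delta=\tilde\omega_{\mathbf k}+\tilde\omega_{\mathbf j}-n\Omega_c-s\Omega_g.\tag{13}$$

The brackets denote the average over both angles. The rate is evaluated at $\boldsymbol\Omega^0$ and at its lowest order, $h\epsilon^{|n|}$.

**Theorem 2.** *For a simple resonance, with $\lambda$ small, $|\boldsymbol\Omega-\boldsymbol\Omega^0|\le K\lambda$ and $\rho T\le K$,*

$$\sqrt{N_{\mathbf k}(T)}=\chi\left|\frac{\sinh\big(\sqrt{\chi^2-\delta^2}\;T\big)}{\sqrt{\chi^2-\delta^2}}\right|+O\big((\lambda+\rho T)e^{\chi T}\big),\tag{14}$$

*and likewise for $N_{\mathbf j}$. For every other mode, $\sqrt N$ is bounded by the error term. If $|\delta|\ge2\chi$, the factor $e^{\chi T}$ can be omitted.*

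Suppose that the coefficient in Eq. (13) is nonzero and that $h\ll\epsilon^{|n|}$. Choose $M$ so that $\epsilon^{M+1}\ll h\epsilon^{|n|}$. Then $\rho\ll\chi$, and at $\delta=0$ the law $N=\sinh^2\chi T$ holds for the complete field over many e-folds.

The tuning is essential. At the unshifted frequencies (12), which are those used in Ref. [13], Eq. (11) generally gives $|\delta|\sim\epsilon^2$. If $\chi\ll\epsilon^2$, as for any realistic strain, then

$$\sqrt{N_{\mathbf k}}\le\frac{2\chi}{|\delta|}+O(\lambda+\rho T).$$

No exponential growth occurs at those frequencies on the time scale $1/\chi$. The displacement is a multimode counterpart of the Bloch–Siegert shift [14].

### B. Explicit rates

Put $\sigma=s\Omega_g$. Let $\mathcal E_{il}=e_{il}^*e^{-i\sigma\hat{\mathbf n}\cdot\mathbf x}$ for $s=1$, and the same with $e_{il}$ in place of $e_{il}^*$ for $s=-1$. Over the cavity at rest, define $I(f,f')=\int\mathcal E_{il}\,\partial_if\,\partial_lf'\,d^3x$. For any direction and polarisation,

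$$n=0:\qquad\chi=\frac{h\,|I(u_{\mathbf k},u_{\mathbf j})|}{4\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}},\tag{15}$$

$$|n|=1:\qquad\chi=\frac{\epsilon hL}{8\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}}\Big|I(v_{\mathbf k},u_{\mathbf j})+I(u_{\mathbf k},v_{\mathbf j})-\int_{z=L}\mathcal E_{zz}\,\partial_zu_{\mathbf k}\,\partial_zu_{\mathbf j}\,dx\,dy\Big|,\tag{16}$$

where $v_{\mathbf k}=(\partial_zu_{\mathbf k})|_{z=L}\,\sin\kappa_{-n}z/\sin\kappa_{-n}L$.

Equation (15) is a first-order overlap of the kind found in Refs. [11,12]. Equation (16) is the complete amplitude at order $\epsilon h$, with all intermediate modes summed. Its integrals factorise into elementary one-dimensional ones.

For an axial plus wave the two modes must share a sector. Put $\eta=|k_x^2-k_y^2|/m_{\mathbf k}^2$. For every $n$, the volume integral in Eq. (13) reduces to terms on the two mirrors:

$$\chi=\frac{h\eta}{4\Omega_g}\Big|\Big\langle e^{-in\theta_c}\Big[(1+\dot L_z)(1-\dot L_z^2)\,e^{-i\sigma L_z}\,\psi_{\mathbf k}'\psi_{\mathbf j}'\big|_{z=L_z}-\psi_{\mathbf k}'\psi_{\mathbf j}'\big|_{z=0}\Big]\Big\rangle\Big|.\tag{17}$$

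Primes denote $\partial_z$. The absence of a bulk term agrees with the absence of particle creation in free space [9]. At any wavelength, Eq. (17) gives

$$n=0:\qquad\chi=\frac{h\eta\,k_zj_z\,|1-p_{\mathbf k}p_{\mathbf j}e^{i\Omega_gL}|}{4\Omega_gL\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}},\tag{18}$$

$$|n|=1:\qquad\chi=\frac{\epsilon h\eta\,k_zj_z}{8\Omega_g\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}}\,|F_{\mathbf k}+F_{\mathbf j}|,\tag{19}$$

where

$$F_{\mathbf k}=i(\omega_{\mathbf k}-\sigma)+q_{\mathbf k}\frac{p_{\mathbf k}e^{i\sigma L}-\cos q_{\mathbf k}L}{\sin q_{\mathbf k}L},\qquad q_{\mathbf k}^2=(\omega_{\mathbf k}-\sigma)^2-m_{\mathbf k}^2.$$

These results differ from Ref. [13] in three ways.

*Direct resonance.* The condition $\Omega_g=2\omega_{\mathbf k}$ forces $\Omega_gL>2\pi$, so the wave is never uniform across the cavity. Dividing Eq. (18) by the uniform-wave rate $h|k_x^2-k_y^2|/4\omega_{\mathbf k}$ of Ref. [13] gives

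$$\frac{k_z^2}{m_{\mathbf k}^2}\,\frac{|\sin\omega_{\mathbf k}L|}{\omega_{\mathbf k}L}\le\frac{k_z^2}{\omega_{\mathbf k}(\omega_{\mathbf k}+k_z)}<\frac12.\tag{20}$$

Here we used $|\sin\omega_{\mathbf k}L|\le(\omega_{\mathbf k}-k_z)L$. The uniform-wave formula therefore always overestimates the rate by more than a factor of two. For the mode $(2,1,2)$ of a cube, $\omega_{\mathbf k}L=3\pi$ and Eq. (18) vanishes.

*Sidebands.* For long waves,

$$F_{\mathbf k}=\frac{im_{\mathbf k}^2}{\omega_{\mathbf k}}\Big[1+\frac{\sigma}{2\omega_{\mathbf k}}+\frac{i\sigma L}2+O(\sigma^2)\Big],\qquad\chi\simeq\frac{\epsilon h\,|k_x^2-k_y^2|\,k_zj_z\,\Omega_c}{8\,\Omega_g\,(\omega_{\mathbf k}\omega_{\mathbf j})^{3/2}}.\tag{21}$$

For $\mathbf k=\mathbf j$ the leading term agrees with Ref. [13], but the correction $\sigma/2\omega_{\mathbf k}$ has the opposite sign. For $\mathbf k\ne\mathbf j$ the leading term is twice the one given there.

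*Cross polarisation.* This drops out of Ref. [13] because it has no diagonal matrix elements. It does couple modes whose transverse mode numbers both differ in parity. For such modes and an axial wave, Eq. (15) gives

$$\chi=\frac{32\,h\,\Omega_g\,k_xk_yk_z\,j_xj_yj_z\,|1-p_{\mathbf k}p_{\mathbf j}e^{i\Omega_gL}|}{V\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}\;|k_x^2-j_x^2|\,|k_y^2-j_y^2|\,[\Omega_g^2-(k_z+j_z)^2]\,[\Omega_g^2-(k_z-j_z)^2]}.\tag{22}$$

### C. Slow waves

The constants in Theorem 2 deteriorate as $\Omega_g^0\to0$, because the sideband approaches the mechanical resonance. This matters in practice: a kilohertz wave, a gigahertz mirror and $\epsilon=10^{-6}$ give $\epsilon\Omega_c\sim\Omega_g$.

To cover this regime, let $\mathbf k$ and $\mathbf j$ share a sector, with $\mathbf k=\mathbf j$ allowed, and let the wave be arbitrary. Define $\chi_0$, $\mu\ge0$ and $\theta_0$ by

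$$\chi_0=\frac{\epsilon k_zj_z}{2\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}},\qquad\mu\cos(\Omega_gt+\theta_0)=-\frac14\sum_ih_{ii}(t,\mathbf 0)\Big(\frac{k_i^2}{\omega_{\mathbf k}}+\frac{j_i^2}{\omega_{\mathbf j}}\Big).\tag{23}$$

The first quantity is the mechanical growth rate [6]. The second is the mean modulation of the two frequencies.

**Theorem 3.** *Fix $M\ge2$. For almost all side lengths, the following holds when $\Omega_g$ and $h/\epsilon$ are small, $\epsilon^M\le h$ and $\epsilon\le K\Omega_g$. There are two mirror frequencies*

$$\Omega_c=\omega_{\mathbf k}+\omega_{\mathbf j}\pm\sqrt{\Omega_g^2+4\chi_0^2}+O(\epsilon^2)\tag{24}$$

*at which, after any whole number of wave periods with $T\le K\Omega_g/\epsilon h$,*

$$N_{\mathbf k}(T)=\Big(1+\frac{4\chi_0^2}{\Omega_g^2}\cos^2\theta_0\Big)\sinh^2\Big(\frac{\mu\chi_0}{\Omega_g}\,T\Big)+O\Big(\Omega_g+\frac h\epsilon\Big).\tag{25}$$

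*The same holds for $N_{\mathbf j}$, and the constants are independent of $\Omega_g$.*

For an axial plus wave, the rate $\mu\chi_0/\Omega_g$ reproduces the leading term in Eq. (21). That term therefore remains valid when $\chi_0$ is comparable to $\Omega_g$. The resonance, however, moves by roughly $\epsilon/h$ times the growth rate, and the particle number acquires a factor that depends on the phase of the wave.

The mirror alone gives an occupation that oscillates up to $4\chi_0^2/\Omega_g^2$. It returns to zero, within the stated error, at the times in Theorem 3. An analogous resonance, with a Rabi splitting in place of the Bogoliubov frequency, occurs in a modulated atom–cavity system [15].

## V. Conclusions

We have treated the DCE in a plane gravitational wave with all cavity modes included. The main results are the following.

- The exponential law holds for the complete field in a generic cavity, with the error bound (14).
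- The rates are given by Eq. (13) for every sideband order and wavelength, and explicitly by Eqs. (15)–(19) and (22).
- The resonances lie at the shifted frequencies (11) and (24). For realistic strains, growth is generally absent at the unshifted ones.

The model has a scalar field, lossless walls and a prescribed linearised metric, and we make no claim of detectability. The error constants have not been evaluated numerically. The bounds apply to each mode, not to the sum over all modes.

One case remains open. For $\mathbf k=\mathbf j$, an oblique wave of finite frequency can link the equidistant modes $\mathbf k,3\mathbf k,5\mathbf k,\dots$. The resonance is then not simple, and Theorem 2 does not apply.

## Appendix A: Floquet mode functions

We expand the boundary condition in the mirror displacement, as in Ref. [16]. Each term of Eq. (10) solves the flat wave equation and vanishes on five walls. For a simple resonance, $\sin\kappa_rL/\kappa_r\ne0$ for $0<|r|\le M$.

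Expand $\psi_{\mathbf k}=0$ at $z=L(1+\epsilon\cos\theta_c)$ in powers of $\epsilon$. Each harmonic $r\ne0$ gives $c_r$ in terms of lower orders, and the constant harmonic gives $\kappa_0$. The first two orders are

$$c_{\pm1}=-\frac{\epsilon p_{\mathbf k}k_zL}2,\qquad p_{\mathbf k}L(\kappa_0-k_z)+\frac{\epsilon L}2\sum_{r=\pm1}c_r\,\kappa_r\cot\kappa_rL=0.$$

Together with $\tilde\omega_{\mathbf k}-\omega_{\mathbf k}=k_z(\kappa_0-k_z)/\omega_{\mathbf k}+O(\epsilon^4)$, these give Eq. (11).

As a check, let $\Omega_c\to0$. The shift becomes $\epsilon^2k_z^2(2+m_{\mathbf k}^2/\omega_{\mathbf k}^2)/4\omega_{\mathbf k}$, which is the mean shift of the instantaneous frequency.

We will also need uniqueness. In the variables of Eq. (5), each order is solved by dividing by $E_\alpha-\omega_{\mathbf k}-r\Omega_c$. Within the sector of $\mathbf k$, this vanishes only for $\alpha=(\mathbf k,+)$ and $r=0$. Any finite-energy series solution in that sector with the same leading term therefore has the same $\tilde\omega_{\mathbf k}$. It equals Eq. (10) up to a constant factor $1+O(\epsilon^2)$.

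## Appendix B: Proof of Theorem 1

We combine Kato's intertwining operators [17], the contour solution of Sylvester's equation [18], and an iteration of superadiabatic type [19]. Approximate separation of positive and negative frequencies also underlies the construction of Hadamard states [20]. The issue here is to obtain a bounded remainder although the perturbation is unbounded.

We first keep $D$ modes and prove estimates uniform in $D$. "Analytic" means analytic in $(\xi,\boldsymbol\Omega)$ on a fixed complex neighbourhood of $(0,\boldsymbol\Omega^0)$, with a norm bound independent of $D$.

A time derivative multiplies each monomial by $-i\mathbf r\cdot\boldsymbol\Omega$, so it preserves analyticity on a smaller neighbourhood. Write $X^\sharp=JX^\dagger J$. For physical parameters, $A^\sharp=A$.

### 1. Instantaneous projections

Put $Q_\zeta=(1-\zeta J\omega^{-1})^{-1}$. Then $A-\zeta=J\omega^{1/2}(Q_\zeta^{-1}+B)\,\omega^{1/2}$. The resolvent $R(\zeta)=(A-\zeta)^{-1}$ and its value $R_0$ at $B=0$ therefore satisfy

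$$R-R_0=-\omega^{-1/2}Q_\zeta\,B(1+Q_\zeta B)^{-1}Q_\zeta\,\omega^{-1/2}J.\tag{B1}$$

On the imaginary axis,

$$\|Q_{i\tau}\|\le1,\qquad\|Q_{i\tau}\omega^{-1/2}\|^2\le\frac C{1+|\tau|},\qquad\int_{-\infty}^\infty\|Q_{i\tau}\omega^{-1/2}f\|^2d\tau=\pi\|f\|^2.$$

The last identity follows from $\int\omega\,d\tau/(\omega^2+\tau^2)=\pi$. Hence $\|R(i\tau)\|\le C/(1+|\tau|)$.

Let $S=\pi^{-1}\,\mathrm{p.v.}\!\int R(i\tau)\,d\tau$. It equals $+1$ and $-1$ on the spectral subspaces of $A$ in the right and left half-planes. Applying the Cauchy–Schwarz inequality to Eq. (B1) gives

$$\|S-J\|\le\frac{\|B\|}{1-\|B\|},$$

so $S$ is analytic.

On small fixed circles around the points $\pm\omega_{\mathbf a}$, $\mathbf a\in\mathcal R$, the operator $Q_\zeta$ is uniformly bounded. The Riesz projection $P_{\mathcal R}$ for these circles is therefore analytic, and so is $AP_{\mathcal R}$.

Set $P_\pm=\frac12(1\pm S)(1-P_{\mathcal R})$. The three projections $P_b$, $b\in\{\mathcal R,+,-\}$, commute with $A$. Their values $P_b^0$ at $\xi=0$ define three blocks of components. Put

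$$W=\Big(\sum_bP_bP_b^0\Big)\Big(\sum_bP_b^0P_bP_b^0\Big)^{-1/2}.$$

Then $W=1+O(\xi)$ is analytic and $P_bW=WP_b^0$. For physical parameters $P_b^\sharp=P_b$, and hence $W^\sharp W=1$.

The substitution $w=Wy$ gives

$$i\dot y=(\tilde A+Z)y,\qquad\tilde A=W^{-1}AW,\qquad Z=-iW^{-1}\dot W.$$

The unbounded part $\tilde A$ is exactly block diagonal, while $Z=O(\xi)$ is analytic.

### 2. Removing the remaining couplings

If $Y$ has zero diagonal blocks, the equation $[\tilde A,X]=Y$ has a unique solution $X=\mathcal SY$ of the same form. Up to orientation, its blocks are

$$X_{bb'}=\frac1{2\pi i}\int\tilde R(\zeta)\,Y_{bb'}\,\tilde R(\zeta)\,d\zeta,\qquad\tilde R=W^{-1}RW.$$

The contour is the imaginary axis for the blocks $+-$ and $-+$, and the circles otherwise. The resolvent bounds show that $\mathcal S$ is an analytic map on bounded operators.

Take $X=\mathcal SY+X_{\mathcal R}$. Here $Y$ and $X_{\mathcal R}$ are polynomials in the retained monomials without constant term, and $X_{\mathcal R}$ acts within the block $\mathcal R$. With $y=e^Xx$ we obtain $i\dot x=\mathcal Gx$, where

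$$\mathcal G=\tilde A+e^{-X}Ze^X+\int_0^1e^{-\tau X}\big(Y+[\tilde AP_{\mathcal R}^0,X_{\mathcal R}]-i\dot X\big)e^{\tau X}d\tau.\tag{B2}$$

Every term after the first is analytic, as is $\tilde AP_{\mathcal R}^0$. This is the reason for using $Y$, rather than $X$, as the unknown.

Consider a retained monomial with harmonic $\mathbf r$. Its coefficients in $Y$ and $X_{\mathcal R}$ enter the same coefficient of $\mathcal G$ as

$$\Big(1-\frac{\mathbf r\cdot\boldsymbol\Omega}{E_\alpha-E_{\alpha'}}\Big)Y_{\alpha\alpha'}\qquad\text{and}\qquad(E_\alpha-E_{\alpha'}-\mathbf r\cdot\boldsymbol\Omega)\,(X_{\mathcal R})_{\alpha\alpha'}.$$

All other contributions are known or involve monomials that properly divide this one. Those monomials are also retained, so we may proceed by induction on the degree.

Entries between unlinked modes vanish throughout. Indeed, at $h=0$ every step preserves the sectors, and at first order in $h$ every step is linear in the gravitational part of $B$.

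By Eq. (8) and the discreteness of the spectrum, the remaining divisors are bounded away from zero near $\boldsymbol\Omega^0$, except for resonant entries within $\mathcal R$. We leave those entries and cancel the others. To find $Y$ we must multiply entries by

$$1+\frac{\mathbf r\cdot\boldsymbol\Omega}{E_\alpha-E_{\alpha'}-\mathbf r\cdot\boldsymbol\Omega}.$$

This operation is bounded uniformly in $D$. To see this, choose $\Lambda$ larger than every retained $|\mathbf r\cdot\boldsymbol\Omega|$ and every frequency in $\mathcal R$.

- The finitely many rows and columns with frequency at most $\Lambda$ are each multiplied by a bounded sequence.
- The other entries lie in the blocks $+-$ and $-+$. There the representation
$$\frac1{\omega_{\mathbf a}+\omega_{\mathbf b}\mp\mathbf r\cdot\boldsymbol\Omega}=\int_0^\infty e^{-\tau\omega_{\mathbf a}}\,e^{-\tau\omega_{\mathbf b}}\,e^{\pm\tau\mathbf r\cdot\boldsymbol\Omega}\,d\tau$$
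defines an operation of norm at most $1/\Lambda$.

For physical parameters, the terms cancelled at each step are $\sharp$-symmetric. Induction then gives $Y^\sharp=Y$, $X^\sharp=-X$ and $\mathcal G^\sharp=\mathcal G$. Cauchy's estimates for the unretained monomials yield

$$\mathcal G=\mathcal G_{\mathcal R}\oplus\mathcal G_+\oplus\mathcal G_-+O(\rho),\tag{B3}$$

where $\mathcal G_{\mathcal R}$ contains only resonant terms. Since $J=\pm1$ on the last two blocks, $\mathcal G_\pm$ are Hermitian.

### 3. Error estimate and removal of the cutoff

By Montel's theorem, the coefficients of $\mathcal G_{\mathcal R}$ converge along a subsequence $D\to\infty$ to analytic functions of $\boldsymbol\Omega$. This limit is the matrix in the theorem. For large $D$ in the subsequence, the difference from the limit can be absorbed into the remainder in Eq. (B3).

The blocks $\mathcal G_\pm$ generate unitary evolutions and create no pairs. The block-diagonal propagator is thus bounded by $Ke^{\gamma(t-t')}$. By the Dyson series, the remainder changes it by at most $Ke^{\gamma T}(e^{CK\rho T}-1)$. Transforming back with $U=We^X=1+O(\lambda)$ proves Eq. (9) for the truncated system.

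Now take initial data with finitely many nonzero components. The energy satisfies $\frac d{dt}(w^\dagger\mathbb Hw)=w^\dagger\dot{\mathbb H}w\le Cw^\dagger\mathbb Hw$, so it is bounded on $[0,T]$ uniformly in $D$. A subsequence of truncated solutions therefore converges componentwise to a finite-energy solution of Eq. (5).

This solution is unique. The positive quantity $w^\dagger J\mathbb H^{-1}Jw$ has derivative $w^\dagger J(\partial_t\mathbb H^{-1})Jw$, so it also obeys a Gronwall inequality. The entries of $\beta$ therefore converge, and the operator-norm bound passes to the limit. ∎

## Appendix C: Bogoliubov coefficients

### 1. The resonant matrix

The columns $F=UP_{\mathcal R}^0$ satisfy $(A-i\partial_t)F=U\mathcal GP_{\mathcal R}^0$. The right side is analytic, and so is $\omega^{1/2}A^{-1}=(1+B)^{-1}\omega^{-1/2}J$. The Taylor coefficients of $F$ therefore have uniformly bounded energy. Their weak limits satisfy, without any cutoff,

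$$(A-i\partial_t)F=F\,\mathcal G_{\mathcal R}\qquad\text{on retained monomials}.\tag{C1}$$

### 2. Proof of Theorem 2

For a simple resonance, $\mathcal G_{\mathcal R}$ is constant and diagonal at $h=0$. By Eq. (C1) and Appendix A, its entries are $\pm\tilde\omega$, and the columns of $F$ are the Floquet modes and their conjugates.

Put $\vartheta=n\theta_c+s\theta_g$. On the components $(\mathbf k,+)$ and $(\mathbf j,-)$,

$$\mathcal G_{\mathcal R}=\begin{pmatrix}\tilde\omega_{\mathbf k}&ge^{-i\vartheta}\\-g^*e^{i\vartheta}&-\tilde\omega_{\mathbf j}\end{pmatrix},\qquad g\propto h\epsilon^{|n|}.$$

For $\mathbf k\ne\mathbf j$ there is a second block with the two labels exchanged.

Let $f$ and $f'$ be the two columns, and let superscripts denote the order in $h$. The first-order part of Eq. (C1) is

$$(A^{(0)}-i\partial_t+\tilde\omega_{\mathbf j})f'^{(1)}+J\mathbb H^{(1)}f'^{(0)}=ge^{-i\vartheta}f^{(0)}.$$

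Multiply by $f^{(0)\dagger}J$ and use the equation for $f^{(0)}$. On the monomial $h\epsilon^{|n|}e^{-i\vartheta}$ this gives

$$ge^{-i\vartheta}=f^{(0)\dagger}\mathbb H^{(1)}f'^{(0)}+(\omega_{\mathbf k}+\omega_{\mathbf j}-n\Omega_c-s\Omega_g)\,f^{(0)\dagger}Jf'^{(1)}.$$

By Eq. (4), the first term is $-\int_{\Sigma(t)}h_{il}\,\partial_i\phi_{\mathbf k}^*\,\partial_l\phi_{\mathbf j}^*$. The second is $O(\lambda h\epsilon^{|n|})=O(\rho)$. Replacing $\boldsymbol\Omega$ by $\boldsymbol\Omega^0$ in the first term also costs $O(\rho)$. Theorem 1 thus allows us to set $|g|=\chi$.

After diagonal phase rotations, the generator is $\delta\sigma_z+i\chi\sigma_y$, where $\sigma_{x,y,z}$ are Pauli matrices. Its square is $\delta^2-\chi^2$, so the off-diagonal entry of its propagator has the modulus in Eq. (14). The norm of the propagator is at most $e^{\chi(t-t')}$, and at most $\sqrt3$ when $|\delta|\ge2\chi$. Theorem 1 completes the proof. ∎

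### 3. Proof of Theorem 3

Take $\boldsymbol\Omega^0=(\omega_{\mathbf k}+\omega_{\mathbf j},0)$, $M'=0$ and $\mathcal R=\{r\mathbf k,r\mathbf j:1\le r\le M\}$. For almost all side lengths this set is isolated (Appendix D). Its only resonant off-diagonal entries pair $r\mathbf k$ with $r\mathbf j$ at the harmonic $(r,0)$.

The hypotheses give $\rho\le3\epsilon h$, so $\lambda+\rho T=O(\Omega_g)$. We consider only $|\boldsymbol\Omega-\boldsymbol\Omega^0|=O(\Omega_g)$.

At first degree in $\xi$, Eq. (C1) shows that each resonant entry of $\mathcal G_{\mathcal R}$ equals that of $A$, up to $O(\epsilon\Omega_g)$ or $O(h\Omega_g)$. These entries follow from Eq. (4).

- The mechanical pair entry has modulus $\chi_0$ at $\boldsymbol\Omega^0$. For $\mathbf k=\mathbf j$ it comes from the factor $\ell^{-2}$. Otherwise it comes from $\int u_{\mathbf k}(z\partial_z+\frac12)u_{\mathbf j}=2p_{\mathbf k}p_{\mathbf j}k_zj_z/(j_z^2-k_z^2)$.
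- The wave changes $\omega_{\mathbf k}$ by $-\sum_ih_{ii}(t,\mathbf 0)k_i^2/2\omega_{\mathbf k}+O(h\Omega_g)$.

After phase rotations, the block $r=1$ has the generator

$$\Delta\sigma_z+iG\sigma_y+\mu'\cos(\Omega_gt+\theta_0')\,\sigma_z,$$

where

$$2\Delta=\omega_{\mathbf k}+\omega_{\mathbf j}-\Omega_c+O(\epsilon^2),\qquad G=\chi_0[1+O(\Omega_g)],\qquad\mu'e^{i\theta_0'}=\mu e^{i\theta_0}+O(h\Omega_g).$$

By continuity, we can choose $\Omega_c$ so that $4(\Delta^2-G^2)=\Omega_g^2$, with either sign of $\Delta$. This gives Eq. (24).

Take $\Delta>0$. The other sign only changes signs that drop out of Eq. (25). Define $\sinh2\tau=2G/\Omega_g$, which is bounded, and put $\mathcal B=e^{-\tau\sigma_x}$. Then

$$\mathcal B^{-1}(\Delta\sigma_z+iG\sigma_y)\mathcal B=\tfrac12\Omega_g\sigma_z,\qquad\mathcal B^{-1}\sigma_z\mathcal B=\cosh2\tau\,\sigma_z-i\sinh2\tau\,\sigma_y.$$

In the variables $x=\mathcal Be^{-i\Omega_gt\sigma_z/2}y$, the equation of motion is

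$$\dot y=\Big[\frac{\mu\chi_0}{\Omega_g}(\sin\theta_0\,\sigma_x-\cos\theta_0\,\sigma_y)+O(\epsilon h)+\mathcal O(t)\Big]y.$$

Here $\mathcal O(t)=O(h)$ has period $2\pi/\Omega_g$ and zero mean. The substitution $y=(1+\int_0^t\mathcal O)\,y'$ removes it and leaves a term $O(h^2/\Omega_g)$. For $T\le K\Omega_g/\epsilon h$, the propagator is therefore bounded, and the neglected terms contribute $O(\Omega_g+h/\epsilon)$.

After whole wave periods, $e^{-i\Omega_gT\sigma_z/2}=\pm1$. Conjugating by $\mathcal B$ gives an off-diagonal entry

$$\pm(\sin\theta_0+i\cosh2\tau\,\cos\theta_0)\,\sinh(\mu\chi_0T/\Omega_g).$$

Its squared modulus is Eq. (25), within the stated error.

It remains to bound the blocks $r\ge2$. Their detunings are $r\Delta+O(\epsilon^2)$ and their pair entries are $O(\epsilon^2)$. Their constant parts are therefore diagonalised by matrices $1+O(\epsilon^2/\Omega_g)$. In that basis the modulation has an anti-Hermitian part $O(h\epsilon^2/\Omega_g)$, whose integral up to $T$ is $O(\epsilon)$. These propagators are bounded too, so Theorem 1 applies with $\gamma=0$. ∎

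## Appendix D: Calculations

### 1. Generic cavities

Each frequency is the square root of a linear form in $(L_x^{-2},L_y^{-2},L^{-2})$. Nonparallel modes have different branch loci, so their frequencies are linearly independent functions. An integer relation among frequencies therefore holds either on a null set of side lengths, or separately within each class of parallel modes. There are countably many relations, and in particular the spectrum is almost always nondegenerate.

For Theorem 2, eliminate $\Omega_g^0$ using Eq. (12). A resonance whose harmonic is not a multiple of $(n,s)$ then fixes $\Omega_c^0$, so it is almost always absent. The remaining relations set $\omega_{\mathbf a}\pm\omega_{\mathbf b}$ equal to $0$ or $\pm(\omega_{\mathbf k}+\omega_{\mathbf j})$.

- For nonparallel $\mathbf k$ and $\mathbf j$, only the diagonal terms and the intended pair satisfy these identically.
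- For $\mathbf k=\mathbf j$, any further solution has $\mathbf a$ and $\mathbf b$ equal to distinct multiples of one vector, by integers of equal parity. An axial wave does not link them.

For Theorem 3, the harmonics $(0,\pm1)$ require only nondegeneracy. The other harmonics link modes of one sector, and distinct modes of one sector are nonparallel. Thus $\omega_{\mathbf a}+\omega_{\mathbf b}=r(\omega_{\mathbf k}+\omega_{\mathbf j})$ holds identically only for $\{\mathbf a,\mathbf b\}=\{r\mathbf k,r\mathbf j\}$. The corresponding difference relation holds identically only for $\mathbf a=\mathbf b$ and $r=0$.

### 2. General rates

Equation (15) is Eq. (13) at $\epsilon=0$. For $|n|=1$, the harmonic $e^{in\theta_c}$ of $\phi_{\mathbf k}$ is $-\epsilon Lv_{\mathbf k}/(2\sqrt{2\omega_{\mathbf k}})$. The same harmonic of the mirror displacement is $\epsilon L/2$. On the mirror only normal derivatives survive, and adding the three contributions gives Eq. (16).

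For Eq. (22), use

$$\frac2{L_x}\int_0^{L_x}k_x\cos k_xx\,\sin j_xx\,dx=\frac{4k_xj_x}{L_x(j_x^2-k_x^2)},$$

which holds for opposite parities, together with its analogue in $y$ and

$$\frac2L\int_0^Le^{-i\Omega_gz}\sin k_zz\,\sin j_zz\,dz=\frac{4i\Omega_gk_zj_z\,(1-p_{\mathbf k}p_{\mathbf j}e^{-i\Omega_gL})}{L\,[\Omega_g^2-(k_z+j_z)^2]\,[\Omega_g^2-(k_z-j_z)^2]}.$$

### 3. Axial plus wave

Let $\Psi_{\mathbf k}=e^{-i\tilde\omega_{\mathbf k}t}\psi_{\mathbf k}$, $m=m_{\mathbf k}=m_{\mathbf j}$ and $\partial_\pm=\frac12(\partial_t\pm\partial_z)$, so that $4\partial_+\partial_-\Psi=-m^2\Psi$. Put $\mathcal W=e^{i\sigma(t-z)}$. At $\delta=0$ and to lowest order, Eq. (13) becomes

$$\chi=\frac{h\eta m^2}2\Big|\Big\langle\int_0^{L_z}\mathcal W\,\Psi_{\mathbf k}\Psi_{\mathbf j}\,dz\Big\rangle\Big|,$$

where the brackets now denote the time average. The field equation gives

$$i\sigma m^2\,\mathcal W\,\Psi_{\mathbf k}\Psi_{\mathbf j}=\partial_+\big(4\mathcal W\,\partial_-\Psi_{\mathbf k}\,\partial_-\Psi_{\mathbf j}\big)+m^2\,\partial_-\big(\mathcal W\,\Psi_{\mathbf k}\Psi_{\mathbf j}\big).$$

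Integrate over $z$ and average. The last term drops out by the Dirichlet condition. For the first, use

$$\Big\langle\int_0^{L_z}\partial_+P\,dz\Big\rangle=\tfrac12\big\langle(1-\dot L_z)P(L_z)-P(0)\big\rangle,$$

and $2\partial_-\Psi=-(1+\dot L_z)\Psi'$ on the moving mirror. This proves Eq. (17), and setting $\epsilon=0$ gives Eq. (18).

For $|n|=1$, the resonance condition shows that $\kappa_{-n}$ of mode $\mathbf k$ equals $q_{\mathbf j}$, and vice versa. Keeping the constant term and the harmonic $e^{in\theta_c}$,

$$\psi_{\mathbf k}'(0)=\frac{k_z}{\sqrt{\omega_{\mathbf k}L}}\Big[1-\frac{\epsilon L}2e^{in\theta_c}\frac{p_{\mathbf k}q_{\mathbf j}}{\sin q_{\mathbf j}L}\Big],\qquad\psi_{\mathbf k}'(L_z)=\frac{p_{\mathbf k}k_z}{\sqrt{\omega_{\mathbf k}L}}\Big[1-\frac{\epsilon L}2e^{in\theta_c}q_{\mathbf j}\cot q_{\mathbf j}L\Big],$$

$$(1+\dot L_z)e^{-i\sigma L_z}=e^{-i\sigma L}\Big[1+\frac{i\epsilon L}2(n\Omega_c-\sigma)e^{in\theta_c}\Big].$$

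Since $n\Omega_c-\sigma=(\omega_{\mathbf k}-\sigma)+(\omega_{\mathbf j}-\sigma)$, the average in Eq. (17) equals

$$\frac{\epsilon k_zj_z\,p_{\mathbf k}p_{\mathbf j}\,e^{-i\sigma L}}{2\sqrt{\omega_{\mathbf k}\omega_{\mathbf j}}}\,(F_{\mathbf k}+F_{\mathbf j}).$$

This gives Eq. (19).

Finally, put $d=(q_{\mathbf k}-k_z)L=-L(\omega_{\mathbf k}\sigma/k_z+m^2\sigma^2/2k_z^3)+O(\sigma^3)$. The fraction in $F_{\mathbf k}$ is then $(e^{i\sigma L}-\cos d)/\sin d$, and expanding it gives Eq. (21).
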